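\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Ee{\mathbb E}
\newcommand\real{\mathbb R}
\newcommand\dup{\mathrm{d}}
\newcommand\eup{\mathrm{e}}
\newcommand\sgn{\operatorname{sgn}}

\begin{document}
\title[An Elementary Proof of Harnack Inequalities]{\bfseries An Elementary Proof of the Harnack Inequalities for SDEs with Time-Changed Fractional Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    We give a short proof of the dimension-free Harnack inequalities of Deng and Schilling for SDEs with one-sided Lipschitz drift and time-changed fractional Brownian noise of index $H<1/2$. The increments of such a noise are negatively correlated, so they split into independent normal vectors and an independent remainder. Given the remainder, the discretized equation is a Markov chain, and the inequalities follow from H\"older's inequality by induction. Neither stochastic nor fractional calculus is needed, and the resulting constant is optimal.
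\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $W^H$ be a fractional Brownian motion (fBM) in $\real^d$ of index $H\in(0,1/2)$, let $Z$ be a random time-change and $V$ a further noise, all three independent. We study the equation
\begin{equation}\label{e-sde}
    X_t(x)=x+\int_0^tb_s\big(X_s(x)\big)\,\dup s+W^H_{Z(t)}+V_t,
    \quad t\geq 0,\; x\in\real^d,
\end{equation}
whose drift obeys, for some locally bounded measurable $k:[0,\infty)\to\real$, the one-sided Lipschitz condition
\begin{equation}\label{e-H}\tag{H}
    \langle b_t(x)-b_t(y),x-y\rangle\leq k(t)|x-y|^2,
    \quad x,y\in\real^d,\; t\geq 0.
\end{equation}
The main theorem of Deng \& Schilling \cite[Theorem 3.2]{DS} states that the operators $P_tf(x):=\Ee f(X_t(x))$ satisfy a power-Harnack inequality in the sense of Wang \cite{Wan97}, a log-Harnack inequality and a gradient estimate, with explicit constants that do not depend on $d$. Applications of such inequalities are described in \cite{Wbook}.

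The proof in \cite{DS} follows the route taken by Wang \& Wang \cite{WW14} for subordinate Brownian motion. The time-change is smoothed as in \cite{Zha13}, and two solutions are forced to meet by a singular drift. This drift is removed by Girsanov's theorem, which requires, as in \cite{Fan13}, the inverse of the Volterra operator of fBM. The smoothing is then undone for Lipschitz $b$, and a second limit, based on the Yosida approximation, leads to general $b$. Coupling and approximation are also the method of later papers on subordinate noise such as \cite{DH19}. We do not know of any other proof of the theorem.

Our argument rests on the following observation (Lemma~\ref{l-split}). Since $H<1/2$, the increments of $W^H$ over a partition can be written as $\sigma_iN_i+R_i$, where the $N_i$ are independent standard normal vectors and $(R_i)$ is independent of $(N_i)$. Moreover, the $\sigma_i$ can be chosen so large that the $N_i$ alone produce the constant of \cite{DS}. We therefore replace the time-change by a step function and condition on the $R_i$. What remains is a Markov chain which alternates between Lipschitz maps and Gaussian steps, and its Harnack inequality takes a few lines. A single pathwise limit, valid directly under \eqref{e-H}, finishes the proof. The only facts about fBM which we use are that it is continuous and Gaussian, and the formula for its covariance.

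Several ingredients have predecessors. The inequality for Markov chains (Lemma~\ref{l-chain}) is a dual form of the `privacy amplification by iteration' of Feldman, Mironov, Talwar \& Thakurta \cite{FMTT}. Altschuler \& Chewi \cite{AC} developed that technique into a discrete-time proof of Wang's inequality for diffusions. A decomposition of fBM with $H<1/2$ into a time-changed Brownian motion and an independent process is given by Talarczyk \cite[Corollary 1.2]{Tal}, who also records earlier unpublished observations of it. We need different variances, and we obtain them by the ground state substitution familiar from Hardy inequalities, cf.\ \cite{FS}. The random variable in Lemma~\ref{l-M} is the terminal value of the fundamental martingale of fBM, see Norros, Valkeila \& Virtamo \cite{NVV}. The passage from the log-Harnack inequality to the gradient estimate is \cite[Proposition 2.3]{ATW14}. All these facts are proved below in the form in which we need them. Our contribution is the reduction of the fractional equation to a Markov chain without loss in the constant.

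Section~\ref{bas} contains the splitting of the increments. In Section~\ref{sde} we prove the theorem and show that its constant is optimal; this also clarifies a point about the normalization of fBM in \cite{DS}. Section~\ref{aniso}, which is independent of the rest, explains why we leave out the anisotropic variant stated in \cite{DS}.

\section{Increments of fractional Brownian motion}\label{bas}

The coordinates of $W^H$ are independent copies of a continuous centred Gaussian process $\beta$ with
\begin{equation}\label{e-cov}
    \Ee[\beta_t\beta_s]=\frac c2\left(t^{2H}+s^{2H}-|t-s|^{2H}\right),\quad s,t\geq 0.
\end{equation}
We allow any $c>0$ and put
\begin{gather*}
    \Theta_H:=\frac{1}{4(1-H)}\left(\frac{B\left(\frac32-H,\frac12-H\right)}{\Gamma\left(\frac12-H\right)}\right)^2,\\
    c_H:=\frac{\Gamma(1-2H)\cos\pi H}{\pi H},\qquad
    \Theta:=\frac{c_H}{c}\,\Theta_H.
\end{gather*}
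The proofs in \cite{DS} are carried out for the process $\int_0^t\mathcal K_H(t,s)\,\dup W_s$ with the hypergeometric kernel of \cite{DU}. This process has $c=c_H$, see \cite{DU}, and then $\Theta=\Theta_H$ is exactly the constant of \cite{DS}. The introduction of \cite{DS} displays \eqref{e-cov} with $c=1$. With that convention the factor $c_H$ has to be included, see Proposition~\ref{p-opt}.

The first lemma identifies $\Theta$ as a variance.

\begin{lemma}\label{l-M}
    For every $L>0$ there is a random variable $M$ such that
    $$
        \Ee[M\beta_t]=t\quad\text{for } 0\leq t\leq L,
        \qquad\text{and}\qquad \Ee M^2=2\Theta L^{2-2H}.
    $$
\end{lemma}

\begin{proof}
    By self-similarity we may take $L=1$. Put $\alpha:=\frac12-H$, $w(s):=(s(1-s))^{\alpha-1}$ and $D(t,s):=\sgn(t-s)|t-s|^{-2\alpha}$, so that $\partial_t|t-s|^{2H}=2HD(t,s)$. As $Dw$ is integrable on $(0,1)^2$, Fubini's theorem justifies the differentiations below.

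    For $0<t<1$ the substitution $\frac{s}{1-s}=\frac{t}{1-t}\eup^{2u}$ turns $D(t,s)w(s)\,\dup s$ into a multiple of $\sgn(u)|\sinh u|^{-2\alpha}\,\dup u$, which is odd and integrable on $\real$. Hence
    \begin{equation}\label{e-pot}
        \int_0^1D(t,s)w(s)\,\dup s=0,\qquad
        \int_0^1|t-s|^{2H}w(s)\,\dup s=B(1-\alpha,\alpha)=\frac{\pi}{\cos\pi H};
    \end{equation}
    indeed, the first identity says that the second integral is constant in $t$, and we have evaluated it at $t=0$. Define
    $$
        M:=\frac1m\int_0^1(2s-1)w(s)\beta_s\,\dup s,\qquad
        m:=\frac{2\pi Hc}{\cos\pi H}=\frac{2c\,\Gamma(2\alpha)}{c_H}.
    $$
    Since $\int_0^1(2s-1)w(s)\,\dup s=0$ and $1-2s=(1-2t)+2(t-s)$, we get from \eqref{e-cov} and \eqref{e-pot}
    $$
        \frac{\dup}{\dup t}\Ee[M\beta_t]=\frac{cH}{m}\int_0^1(1-2s)D(t,s)w(s)\,\dup s=1.
    $$
    Thus $\Ee[M\beta_t]=t$, and an integration by parts gives
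    \[
        \Ee M^2=\frac1m\int_0^1(2s-1)w(s)\,s\,\dup s=\frac{B(\alpha+1,\alpha+1)}{\alpha m}=2\Theta.
        \qedhere
    \]
\end{proof}

\begin{lemma}\label{l-split}
    Let $L>0$, $0=r_0\leq r_1\leq\dots\leq r_n=L$ and $\Delta_i:=r_i-r_{i-1}$. There are numbers $\sigma_1,\dots,\sigma_n\geq 0$ with the following properties.

    \smallskip\noindent\textup{i)} \
    The family $(W^H_{r_i}-W^H_{r_{i-1}})_{i\leq n}$ has the same law as $(\sigma_iN_i+R_i)_{i\leq n}$, where the $N_i$ are independent standard normal vectors in $\real^d$, and $(R_i)_{i\leq n}$ is a random family independent of $(N_i)_{i\leq n}$.

    \smallskip\noindent\textup{ii)} \
    For all $a\in\real^n$ we have $\big(\sum_ia_i\Delta_i\big)^2\leq 2\Theta L^{2-2H}\sum_ia_i^2\sigma_i^2$.
\end{lemma}

\begin{proof}
    It suffices to treat $d=1$. If $\Delta_i=0$, we set $\sigma_i=R_i=0$ and discard the index $i$; so assume that all $\Delta_i>0$. Let $\kappa:=2\Theta L^{2-2H}$, and let $C$ be the covariance matrix of the increments $\xi_i:=\beta_{r_i}-\beta_{r_{i-1}}$. For $i<j$ and $g:=r_{j-1}-r_i$, the concavity of $r\mapsto r^{2H}$ shows that
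    $$
        C_{ij}=\frac c2\left[(g+\Delta_i+\Delta_j)^{2H}-(g+\Delta_i)^{2H}-(g+\Delta_j)^{2H}+g^{2H}\right]\leq 0.
    $$
    By Lemma~\ref{l-M} and the Cauchy--Schwarz inequality,
    \begin{equation}\label{e-cs}
        \langle a,\Delta\rangle^2=\Big(\Ee\Big[M\sum_ia_i\xi_i\Big]\Big)^2\leq\kappa\langle a,Ca\rangle,\quad a\in\real^n.
    \end{equation}
    Therefore $\frac12\langle a,Ca\rangle-\langle a,\Delta\rangle$ attains its minimum over $[0,\infty)^n$ at some point $\psi$. There, $(C\psi)_i\geq\Delta_i>0$ for every $i$. This rules out $\psi_i=0$, because the off-diagonal entries of $C$ are non-positive. So $\psi$ is an interior point, and $C\psi=\Delta$.

    Set $\sigma_i^2:=\Delta_i/\psi_i$. We have $2a_ia_j\leq a_i^2\psi_j/\psi_i+a_j^2\psi_i/\psi_j$, with equality for $i=j$. Multiplying by $C_{ij}/2$ and summing, we find
    \begin{equation}\label{e-ground}
        \langle a,Ca\rangle\geq\sum_i\frac{(C\psi)_i}{\psi_i}\,a_i^2=\sum_i\sigma_i^2a_i^2.
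    \end{equation}
    Thus $C-\operatorname{diag}(\sigma_i^2)$ is the covariance matrix of a centred Gaussian vector $(R_i)$, which proves i). For $a=\psi$, \eqref{e-cs} reads $\langle\psi,\Delta\rangle\leq\kappa$. Now ii) follows from the Cauchy--Schwarz inequality $\langle a,\Delta\rangle^2\leq\langle\psi,\Delta\rangle\sum_ia_i^2\Delta_i/\psi_i$.
\end{proof}

\section{SDEs driven by time-changed fractional Brownian motions}\label{sde}

Our standing assumptions are those of \cite{DS}. The drift $b:[0,\infty)\times\real^d\to\real^d$ is measurable, locally bounded in $t$, continuous in $x$, and satisfies \eqref{e-H}. The process $Z$ is non-decreasing with $Z(0)=0$, the $\real^d$-valued process $V$ is measurable and locally bounded with $V_0=0$, and $W^H$, $Z$, $V$ are independent.

\begin{remark}\label{r-ode}
    The drift is bounded on bounded subsets of $[0,\infty)\times\real^d$. Indeed, for $x\in[-r,r]^d$ one of the finitely many vertices $y$ of $[-r-1,r+1]^d$ satisfies
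    $$
        |b_t(x)|\leq\langle b_t(x),x-y\rangle\leq\langle b_t(y),x-y\rangle+k(t)|x-y|^2.
    $$
    For a locally bounded measurable path $u$, the equation
    \begin{equation}\label{e-ode}
        X_t=x+\int_0^tb_s(X_s)\,\dup s+u_t
    \end{equation}
    is therefore a Carath\'eodory differential equation for $X-u$. By \eqref{e-H} its solution is unique and global. As in \cite{DS}, the SDE \eqref{e-sde} is solved in this way, path by path.
\end{remark}

\subsection{Statement of the main result}

Fix $T>0$ and write $K(t):=\int_0^tk(s)\,\dup s$. For a non-decreasing function $\ell$ with $\ell(0)=0$ let
$$
    A(\ell):=\frac{\Theta\,\ell(T)^{2-2H}}{\big(\int_0^T\eup^{-K(t)}\,\dup\ell(t)\big)^2},
$$
where the integral is a Riemann--Stieltjes integral. We put $A(\ell):=\infty$ if $\ell(T)=0$, and we regard an inequality containing an infinite expectation as void. Finally, $|\nabla f|(x):=\limsup_{y\to x}|f(y)-f(x)|/|y-x|$.

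\begin{theorem}[Deng \& Schilling]\label{t-main}
    Let $x,y\in\real^d$ and let $f:\real^d\to\real$ be a bounded Borel function.

    \smallskip\noindent\textup{i)} \ If $f\geq 1$, then
    $$
        P_T\log f(y)\leq\log P_Tf(x)+\Ee[A(Z)]\,|x-y|^2.
    $$

    \smallskip\noindent\textup{ii)} \ Without any sign condition on $f$,
    $$
        |\nabla P_Tf|^2(x)\leq 2\,\Ee[A(Z)]\left\{P_Tf^2(x)-\big(P_Tf(x)\big)^2\right\}.
    $$

    \smallskip\noindent\textup{iii)} \ If $f\geq 0$ and $p>1$, then
    $$
        \big(P_Tf(y)\big)^p\leq P_Tf^p(x)\left(\Ee\exp\left[\frac{p}{(p-1)^2}A(Z)|x-y|^2\right]\right)^{p-1}.
    $$
\end{theorem}

\subsection{Proof of Theorem \ref{t-main}}

We need one lemma on the equation \eqref{e-ode} and one on Markov chains. From now on, $q:=p/(p-1)$.

\begin{lemma}\label{l-stab}
    Let $X$ and $\widetilde X$ solve \eqref{e-ode} with data $(x,u)$ and $(\tilde x,u+\delta)$, respectively. Then
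    $$
        \eup^{-K(t)}\big|\widetilde X_t-X_t-\delta_t\big|
        \leq|\tilde x-x|+\int_0^t\eup^{-K(s)}\big|b_s(X_s+\delta_s)-b_s(X_s)\big|\,\dup s,\quad t\geq 0.
    $$
\end{lemma}

\begin{proof}
    The function $\zeta:=\widetilde X-X-\delta$ is absolutely continuous, $\zeta_0=\tilde x-x$, and a.e.
    $$
        \zeta_s'=\big[b_s(X_s+\delta_s+\zeta_s)-b_s(X_s+\delta_s)\big]+\big[b_s(X_s+\delta_s)-b_s(X_s)\big].
    $$
    Applying \eqref{e-H} to the first bracket gives $|\zeta_s|'\leq k(s)|\zeta_s|+|b_s(X_s+\delta_s)-b_s(X_s)|$ a.e. Multiply by $\eup^{-K(s)}$ and integrate.
\end{proof}

\begin{lemma}\label{l-chain}
    For $1\leq i\leq n$ let $\sigma_i\geq 0$, let $\phi_i:\real^d\to\real^d$ be Lipschitz with constant $\lambda_i>0$, and let $N_i$ be independent standard normal vectors. Define
    $$
        Y_0(x):=x,\qquad Y_i(x):=\phi_i\big(Y_{i-1}(x)\big)+\sigma_iN_i,\qquad
        \tau:=\sum_{i=1}^n\frac{\sigma_i^2}{(\lambda_1\cdots\lambda_i)^2},
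    $$
    and $Qf(x):=\Ee f(Y_n(x))$. For $p>1$ and every bounded Borel function $f\geq 0$,
    $$
        \big(Qf(x+\tau h)\big)^p\leq\eup^{q\tau|h|^2/2}\,Qf^p(x),\quad x,h\in\real^d.
    $$
\end{lemma}

\begin{proof}
    For a Borel function $F\geq 0$ and $a\in\real^d$, H\"older's inequality gives
    \begin{equation}\label{e-gauss}
        \big(\Ee F(N_1+a)\big)^p=\Big(\Ee\big[F(N_1)\,\eup^{\langle a,N_1\rangle-|a|^2/2}\big]\Big)^p
        \leq\eup^{q|a|^2/2}\,\Ee F^p(N_1).
    \end{equation}
    We use induction on $n$, the case $n=0$ being trivial. Let $Q'$ and $\tau'$ belong to the chain made of the steps $2,\dots,n$. Then $Qf(x)=\Ee\,Q'f(\phi_1(x)+\sigma_1N_1)$ and $\tau'+\sigma_1^2=\lambda_1^2\tau$. By the Lipschitz property we can write
    $$
        \phi_1(x+\tau h)=\phi_1(x)+(\tau'+\sigma_1^2)g\quad\text{with}\quad|g|\leq|h|/\lambda_1.
    $$
    Using \eqref{e-gauss} with $a=\sigma_1g$, and then the induction hypothesis, we get
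    \begin{align*}
        \big(Qf(x+\tau h)\big)^p
        &\leq\eup^{q\sigma_1^2|g|^2/2}\,\Ee\Big[\big(Q'f(\phi_1(x)+\sigma_1N_1+\tau'g)\big)^p\Big]\\
        &\leq\eup^{q(\sigma_1^2+\tau')|g|^2/2}\,Qf^p(x)
        \leq\eup^{q\tau|h|^2/2}\,Qf^p(x).\qedhere
    \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
    We may assume that $Z(T)>0$ a.s. Fix paths $\ell$ of $Z$ and $v$ of $V$ with $L:=\ell(T)>0$. Let $X^{\ell,v}(x)$ solve \eqref{e-ode} with $u_t=W^H_{\ell(t)}+v_t$, and put $P^{\ell,v}f(x):=\Ee f(X_T^{\ell,v}(x))$. The first two steps show that, for bounded Borel $f\geq 0$,
    \begin{equation}\label{e-key}
        \big(P^{\ell,v}f(y)\big)^p\leq P^{\ell,v}f^p(x)\,\exp\left[qA(\ell)|x-y|^2\right].
    \end{equation}

    \medskip\emph{Step 1: Step functions.}
    Let $t_i:=iT/n$ and $\ell_n(t):=\ell(t_i)$ for $t\in[t_i,t_{i+1})$. The noise $W^H_{\ell_n(t)}$ moves only at the times $t_i$, so
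    $$
        X^{\ell_n,v}_{t_i}(x)=\phi_i\big(X^{\ell_n,v}_{t_{i-1}}(x)\big)+W^H_{\ell(t_i)}-W^H_{\ell(t_{i-1})},\quad 1\leq i\leq n,
    $$
    where $\phi_i$ is the deterministic flow from time $t_{i-1}$ to time $t_i$ of \eqref{e-ode} with $u=v$. By Lemma~\ref{l-stab}, started at $t_{i-1}$ and with $\delta=0$, the map $\phi_i$ is Lipschitz with constant $\lambda_i=\eup^{K(t_i)-K(t_{i-1})}$.

    By Lemma~\ref{l-split} with $r_i=\ell(t_i)$, we may replace the increments of $W^H$ by $\sigma_iN_i+R_i$. Conditionally on $(R_i)$ this is the chain of Lemma~\ref{l-chain} with the maps $\phi_i+R_i$. Lemma~\ref{l-split}~ii) yields
    $$
        \tau=\sum_{i=1}^n\eup^{-2K(t_i)}\sigma_i^2\geq\frac{S_n^2}{2\Theta L^{2-2H}},
        \qquad S_n:=\sum_{i=1}^n\eup^{-K(t_i)}\big(\ell(t_i)-\ell(t_{i-1})\big)>0.
    $$
    We apply Lemma~\ref{l-chain} with $h=(y-x)/\tau$ and average over $(R_i)$. By Jensen's inequality,
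    \begin{equation}\label{e-step}
        \big(P^{\ell_n,v}f(y)\big)^p\leq P^{\ell_n,v}f^p(x)\,\exp\left[q\,\Theta L^{2-2H}S_n^{-2}|x-y|^2\right].
    \end{equation}

    \medskip\emph{Step 2: The limit $n\to\infty$.}
    The sums $S_n$ converge to $\int_0^T\eup^{-K(t)}\,\dup\ell(t)$. For each path of $W^H$, the functions $\delta^n_t:=W^H_{\ell_n(t)}-W^H_{\ell(t)}$ are uniformly bounded on $[0,T]$ and vanish at $T$. They tend to $0$ at every continuity point of $\ell$, hence a.e. Lemma~\ref{l-stab} and dominated convergence give $X_T^{\ell_n,v}(z)\to X_T^{\ell,v}(z)$ for all $z\in\real^d$. So \eqref{e-step} implies \eqref{e-key} for continuous $f$. The general case follows, because a bounded Borel function $f\geq 0$ is the a.e.\ limit of uniformly bounded non-negative continuous functions with respect to the sum of the laws of $X_T^{\ell,v}(x)$ and $X_T^{\ell,v}(y)$.

    \medskip\emph{Step 3: The three inequalities.}
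    By independence, $P_Tf=\Ee[P^{Z,V}f]$. From \eqref{e-key} and H\"older's inequality we obtain
    \begin{align*}
        P_Tf(y)&\leq\Ee\left[\big(P^{Z,V}f^p(x)\big)^{1/p}\,\eup^{A(Z)|x-y|^2/(p-1)}\right]\\
        &\leq\big(P_Tf^p(x)\big)^{1/p}\left(\Ee\,\eup^{qA(Z)|x-y|^2/(p-1)}\right)^{1/q},
    \end{align*}
    which is iii).

    If $\inf f>0$, then Jensen's inequality and \eqref{e-key}, applied to $f^{1/p}$, show that
    $$
        P^{\ell,v}\log f(y)\leq p\log P^{\ell,v}f^{1/p}(y)\leq\log P^{\ell,v}f(x)+qA(\ell)|x-y|^2.
    $$
    Let $p\to\infty$, so that $q\to 1$, and average over $(Z,V)$ using the concavity of the logarithm. This proves i), in fact whenever $\inf f>0$.

    For ii) assume that $a:=\Ee A(Z)<\infty$, and put $g:=f-P_Tf(x)$. Since $P_Tg(x)=0$, part i) for the function $\eup^{\lambda g}$ gives, as $\lambda\to 0$,
    $$
        \lambda\big(P_Tf(y)-P_Tf(x)\big)\leq\tfrac12\lambda^2P_Tg^2(x)+O(|\lambda|^3)+a|x-y|^2,
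    $$
    with an error term not depending on $y$. Take $\lambda=\pm\theta|x-y|$ with $\theta>0$ and let $y\to x$. Then $|\nabla P_Tf|(x)\leq\frac12\theta P_Tg^2(x)+a/\theta$, and the infimum over $\theta$ yields ii).
\end{proof}

\subsection{Remarks on the constant}

Nothing in this subsection is needed for the proof above. We show first that conditioning on $(R_i)$ has cost nothing.

\begin{proposition}\label{p-opt}
    In none of the three parts of Theorem~\ref{t-main} can $\Theta$ be replaced by a smaller number.
\end{proposition}

\begin{proof}
    Take $d=T=1$, $Z(t)=t$ and $V=0$. For deterministic $Z$, Step 3 shows that iii) implies i) and that i) implies ii), whatever the constant. So suppose that ii) holds with $\Theta'$ in place of $\Theta$.

    Let $\alpha$, $m$, $M$ be as in the proof of Lemma~\ref{l-M}. For $\epsilon>0$ put $a(t):=(\epsilon+t(1-t))^\alpha$, $k:=-a'/a$ and $b_t(x):=k(t)x$. Then $\eup^{-K}=\epsilon^{-\alpha}a$ and
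    $$
        X_1(x)=x+\epsilon^{-\alpha}G_\epsilon,\qquad
        G_\epsilon:=\epsilon^\alpha\beta_1-\int_0^1a'(t)\beta_t\,\dup t.
    $$
    We have $\Ee[MG_\epsilon]=\int_0^1a(t)\,\dup t$, and $G_\epsilon\to\alpha mM$ in $L^2$ as $\epsilon\downarrow 0$ by dominated convergence. Applying ii) to $f(z)=(-j)\vee z\wedge j$ and letting $j\to\infty$, we get
    \[
        1\leq\frac{2\Theta'\,\Ee G_\epsilon^2}{(\Ee[MG_\epsilon])^2}
        \xrightarrow[\epsilon\downarrow 0]{}\frac{2\Theta'}{\Ee M^2}=\frac{\Theta'}{\Theta}.
        \qedhere
    \]
\end{proof}

Note that $c_H=1/(\Gamma(1+2H)\sin\pi H)>1$. Hence for $c=1$ the theorem holds with $c_H\Theta_H$, but not with $\Theta_H$.

\begin{remark}
    The applications to subordinators and their inverses in \cite[Section 3.3]{DS} use only that $A(\ell)$ is at most a constant times $K^*(T)\ell(T)^{-2H}$, where $K^*(T):=\sup_{t\leq T}\eup^{2K(t)}$. For these one can also dispense with Lemma~\ref{l-M}. Take $\psi=(1,\dots,1)$ in \eqref{e-ground} and $\sigma_i^2:=(C\psi)_i=\Ee[\xi_i\beta_L]$. By \eqref{e-cov} these numbers are non-negative and add up to $cL^{2H}$. Thus $\tau\geq cL^{2H}/K^*(T)$ in Step 1, and Theorem~\ref{t-main} holds with $A(\ell)$ replaced by $K^*(T)/(2c\,\ell(T)^{2H})$.
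\end{remark}

\section{A remark on anisotropic noise}\label{aniso}

In \cite[Theorem 4.2]{DS}, dimension-dependent inequalities are stated for a noise whose coordinates are independent fBMs $\beta^{(i)}$, each run with its own non-decreasing time-change $Z^{(i)}$. The hypotheses admit all linear drifts and deterministic time-changes, and in this case the constants are finite as soon as every $Z^{(i)}(T)$ is positive. In this generality the inequalities fail.

Indeed, let $d=2$, $V=0$, $b_t(x)=Jx:=(-x^{(2)},x^{(1)})$ and $T=1+\pi/2$, and choose $Z^{(1)}=\mathbf 1_{[1,\infty)}$ and $Z^{(2)}=\mathbf 1_{[T,\infty)}$. Between the two jumps the flow rotates the basis vector $e_1$ into $e_2$, so
$$
    X_T(x)=\eup^{TJ}x+\big(\beta^{(1)}_1+\beta^{(2)}_1\big)e_2.
$$
For $x=0$ and $y=\eup^{-TJ}e_1$, the laws of $X_T(x)$ and $X_T(y)$ are carried by the disjoint lines $\{z^{(1)}=0\}$ and $\{z^{(1)}=1\}$. For $f=1+j\mathbf 1_{\{z^{(1)}=1\}}$ we find $P_T\log f(y)-\log P_Tf(x)=\log(1+j)$, which is unbounded in $j$. The coupling in \cite[Lemma 4.4]{DS} keeps two coordinates together once they have met, although their drifts may differ until the other coordinates have met as well. This difficulty does not arise in Theorem~\ref{t-main}, where all coordinates share one time-change.

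\end{document}
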